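\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nv}{\textup{\textsf{v}}}
\newcommand{\ed}{\textup{\textsf{e}}}
\newcommand{\dn}{\textup{\textsf{d}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{A short proof of the Norin--Turcotte theorem on degeneracy and forbidden minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In response to a question of Seymour, Norin and Turcotte showed that minimum degree $|V(H)|-1$ forces an $H$ minor whenever $H$ is a large enough bipartite graph of bounded degree from a family with strongly sublinear separators. We give a short proof that quotes only textbook results. A switching argument packs slightly more pieces of $H$ than are needed, and a random part of the packing is then given up to make room for the paths joining the pieces.
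\end{abstract}

\maketitle

\section{Introduction}

Hadwiger \cite{Had} conjectured in 1943 that $t-1$ colours suffice to colour any graph without a $K_t$ minor.\footnote{Graphs are finite and simple, and ``disjoint'' means vertex-disjoint. We write $H\preceq G$ when $H$ is a \emph{minor} of $G$, that is, when contracting edges in some subgraph of $G$ produces a copy of $H$.} This is true for $t\le 6$ (see \cite{RST}), while a recent preprint \cite{OAI} announces counterexamples for large $t$. Greedy colouring falls well short of the conjectured bound, because the minimum degree needed to force a $K_t$ minor has order $t\sqrt{\log t}$ \cite{Kos,Tho}. Seymour asked which excluded minors behave better.

\begin{que}[Seymour, see {\cite[Question 1.3]{NT}}]
Which graphs $H$ are minors of all non-null graphs of minimum degree at least $|V(H)|-1$?
\end{que}

Norin and Turcotte \cite{NT} call these graphs \emph{Hadwiger-amenable}. Trees and cycles are examples, and Liu and Yoo \cite{LY} found a large class of apex-outerplanar ones. The complete graph on $|V(H)|-1$ vertices shows that the degree bound can never be lowered.

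We use $\nv(G)$, $\ed(G)$, $\delta(G)$ and $\Delta(G)$ for the number of vertices, number of edges, minimum degree and maximum degree of $G$. A family $\mathcal F$, closed under subgraphs, has \emph{strongly sublinear separators} if there are $c>0$ and $0<\theta<1$ such that from each $n$-vertex member of $\mathcal F$ one can delete at most $cn^\theta$ vertices and leave only components of order at most $2n/3$. The purpose of this paper is to give a simple proof of the main theorem of \cite{NT}.

\begin{thm}[Norin and Turcotte \cite{NT}]\label{thm:main}
Let $\mathcal F$ be a family with strongly sublinear separators and let $\Delta\in\N$. There is an $M$ such that, if $H\in\mathcal F$ is bipartite, $\Delta(H)\le\Delta$ and $\nv(H)\ge M$, then $H\preceq G$ for every non-null graph $G$ with $\delta(G)\ge\nv(H)-1$.
\end{thm}

Examples in \cite{NT} show that the separators, the bipartiteness and the degree bound are all needed. The proof there, the only one we are aware of, treats three ranges of the ratio $\nv(G)/\nv(H)$ by different methods. It rests on an asymptotic version of the theorem, due to Haslegrave, Kim and Liu \cite{HKL} and to Hendrey, Norin and Wood \cite{HNW}. It also uses a density increment theorem of Norin and Song (see \cite{NPS}), Wollan's theorem on rooted minors \cite{Wol}, and a theorem of Krivelevich and Sudakov \cite{KS} on $K_{r,r}$-free graphs.

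Of these four results we need only a weak form of the last, and we prove it in an appendix. What we quote are the theorems of Menger, Mader and K\H{o}v\'ari--S\'os--Tur\'an, the fact that linear connectivity forces linkages, and the bounded differences inequality.

Two observations account for the saving. First, one switching lemma both settles the case $\nv(G)\approx\nv(H)$ and, in the remaining case, packs bounded pieces of $H$ as \emph{subgraphs} covering \emph{more} than $\nv(H)$ vertices. Second, room for the connecting paths can be taken from this surplus after the packing is found. The paths then have only $O(\nv(H))$ vertices to avoid, so the order of $G$ plays no role.

Section~\ref{sec:outline} collects the tools and reduces Theorem~\ref{thm:main} to three lemmas, which are established in Sections~\ref{sec:small}--\ref{sec:pieces}. The appendices contain proofs of two known lemmas. Ideas taken from \cite{NT} and elsewhere are credited where they appear.

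\section{Proof outline}\label{sec:outline}

\subsection{Tools}

The \emph{density} of a non-null graph $G$ is $\dn(G)=\ed(G)/\nv(G)$. For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbour in $Y$. The union of $m$ disjoint copies of $J$ is written $mJ$, and a graph is \emph{$J$-free} if it has no subgraph isomorphic to $J$.

\subsubsection*{Connectivity}

A graph on at least $2k$ vertices is \emph{$k$-linked} if for all distinct vertices $x_1,y_1,\dots,x_k,y_k$ it has disjoint paths $P_1,\dots,P_k$ with $P_i$ joining $x_i$ to $y_i$. Besides Menger's theorem we use two standard facts, for which see also \cite[Sections 1.4 and 3.5]{Die}.

\begin{thm}\label{thm:link}
Let $k\in\N$.
\begin{enumerate}
\item[(a)] \textup{(Mader \cite{Mad})} Every graph of density at least $2k$ has a $k$-connected subgraph.
\item[(b)] \textup{(Thomas and Wollan \cite{TW})} Every $10k$-connected graph is $k$-linked.
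\end{enumerate}
\end{thm}

The constant in (b) is immaterial, and the earlier bound of Bollob\'as and Thomason \cite{BT} would serve equally well.

Call $Y\subseteq V(G)$ \emph{$k$-inseparable} if any two distinct non-adjacent vertices of $Y$ are joined by at least $k$ internally disjoint paths of $G$. The next lemma and its proof are a reformulation of \cite[Lemma 2.4]{NT}.

\begin{lem}\label{lem:core}
For every real $k>0$, every non-null graph $G$ has a non-empty $k$-inseparable set $Y$ with $|N(Y)|\le 2k$.
\end{lem}

\begin{proof}
Take a minimal non-empty set $Y$ with $|N(Y)|\le 2k$; one exists since $N(V(G))=\emptyset$. If $Y$ is not $k$-inseparable, then Menger's theorem gives a set $S$ with $|S|<k$ such that two components of $G-S$ meet $Y$. One of them, with vertex set $C$, contains at most $k$ vertices of $N(Y)$. Since $N(Y\cap C)\subseteq S\cup(N(Y)\cap C)$, the set $Y\cap C$ contradicts minimality.
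\end{proof}

\subsubsection*{Density}

K\"uhn and Osthus \cite{KO} showed that $K_{r,r}$-free graphs have minors much denser than themselves, and their bound was sharpened in \cite{KS}. The following qualitative version is enough for us. It is proved in Appendix~\ref{app:density}.

\begin{lem}\label{lem:increment}
Let $r,K\in\N$ and let $d$ be a sufficiently large integer. Every $K_{r,r}$-free graph of density at least $5d$ has a minor of density at least $Kd$.
\end{lem}

\begin{cor}\label{cor:free}
Let $\Delta,r\in\N$ and $\gamma>0$, and let $t$ be sufficiently large. If $\nv(H)=t$ and $\Delta(H)\le\Delta$, then $H$ is a minor of every $K_{r,r}$-free graph of density at least $\gamma t$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:increment} with $d=\lfloor\gamma t/5\rfloor$ and $K=\lceil 220\Delta/\gamma\rceil$ gives a minor of density at least $22\Delta t$, and hence an $11\Delta t$-connected minor by Theorem~\ref{thm:link}(a). In this minor, greedily choose disjoint stars, one with $\deg_H(v)$ leaves for each $v\in V(H)$. Deleting the $t$ centres leaves a $10\Delta t$-connected graph. As $\ed(H)\le\Delta t$, Theorem~\ref{thm:link}(b) lets us join the leaves in pairs by disjoint paths, as prescribed by the edges of $H$.
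\end{proof}

\subsubsection*{Using strongly sublinear separators}

Separators enter only through the following standard statement, which goes back to Lipton and Tarjan \cite{LT}. It is proved in Appendix~\ref{app:separators}.

\begin{lem}\label{lem:separators}
If $\mathcal F$ has strongly sublinear separators and $\gamma>0$, then there is an $s\in\N$ such that every $H\in\mathcal F$ has a set of at most $\gamma\nv(H)$ vertices whose deletion leaves only components of order at most $s$.
\end{lem}

It is convenient to group the small components into identical pieces (compare \cite{HNW}).

\begin{lem}\label{lem:group}
For all $s\in\N$ and $0<\eps\le1$ there is an $r\in\N$ with the following property. If $H$ has $t\ge r$ vertices and its components have order at most $s$, then $H$ is isomorphic to a subgraph of some $mJ$, where $\nv(J)\le r$, $m\,\nv(J)\le(1+\eps)t$, and each component of $J$ is a copy of a component of $H$.
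\end{lem}

\begin{proof}
Let $\sigma$ be the total order of all connected graphs on at most $s$ vertices, up to isomorphism. Put $r=\lceil4\sigma/\eps\rceil$ and $m=\lfloor\eps t/\sigma\rfloor\ge\eps t/(2\sigma)$. If a graph occurs $i$ times as a component of $H$, let it occur $\lceil i/m\rceil$ times as a component of $J$. Then $m\,\nv(J)\le t+m\sigma\le(1+\eps)t$, and so $\nv(J)\le2t/m\le r$.
\end{proof}

\subsubsection*{Concentration}

The bounded differences inequality \cite{McD} states that if $X$ is a function of $q$ independent random variables, and changing any one of them changes $X$ by at most $r$, then
\begin{equation}\label{eq:mcd}
\Pr[X\le\mathbb EX-\lambda]\le\exp\left(-\frac{2\lambda^2}{qr^2}\right)\qquad\text{for all }\lambda>0.
\end{equation}

\subsection{Proof outline}

We work with a slightly more general statement.

\begin{thm}\label{thm:technical}
For each $\Delta\in\N$ there is a $\beta>0$ such that the following holds for every $s\in\N$ and all $t$ sufficiently large in terms of $\Delta$ and $s$. Let $H$ be bipartite with $\nv(H)=t$ and $\Delta(H)\le\Delta$. Suppose that $F\subseteq E(H)$, that $|F|\le\beta t$, and that the components of $H-F$ have order at most $s$. Then $H\preceq G$ for every non-null $G$ with $\delta(G)\ge t-1$.
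\end{thm}

To obtain Theorem~\ref{thm:main}, apply Lemma~\ref{lem:separators} with $\gamma=\beta/\Delta$ and let $F$ consist of the edges incident with the deleted vertices.

From here to the end of Section~\ref{sec:pieces} we fix $\Delta\in\N$ and put
\[
\eps=\frac1{50\Delta^2}.
\]
The first of our three lemmas applies when the set given by Lemma~\ref{lem:core} is small.

\begin{restatable}{lem}{smallcase}\label{lem:small}
Let $H$ be bipartite with $\nv(H)=t\ge1/\eps$ and $\Delta(H)\le\Delta$, and let $\delta(G)\ge t-1$. If some non-empty $Y\subseteq V(G)$ has $|Y|\le(1+4\eps)t$ and $|N(Y)|\le2\eps t$, then $G$ contains a copy of $H$.
\end{restatable}

Otherwise, the second lemma packs the pieces of $H-F$ with some to spare.

\begin{restatable}{lem}{packing}\label{lem:pack}
Let $J$ be a non-null bipartite graph with $\Delta(J)\le\Delta$, and let $t\ge2\nv(J)/\eps$. Suppose that $\nv(G)\ge(1+4\eps)t$, that $\delta(G)\ge(1-3\eps)t$, and that every non-null $J$-free subgraph of $G$ has density at most $\eps t/4$. Then $G$ contains disjoint copies of $J$ covering at least $(1+3\eps)t$ vertices.
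\end{restatable}

The third trades the spare pieces for the edges of $F$. It is essential that $\beta$ does not depend on $r$.

\begin{restatable}{lem}{pieces}\label{lem:pieces}
There is a $\beta>0$, depending only on $\eps$, such that the following holds for every $r\in\N$ and all $t$ sufficiently large in terms of $\eps$ and $r$. Let $\nv(H)=t$, let $F\subseteq E(H)$ with $|F|\le\beta t$, and let $H-F$ be isomorphic to a subgraph of $mJ$, where $\nv(J)\le r$ and $m\,\nv(J)\le2t$. Let $Y$ be an $\eps t$-inseparable set in a graph $G$. If $\dn(G[Y])\ge t/4$ and $G[Y]$ contains at least $(1+\eps)m$ disjoint copies of $J$, then $H\preceq G$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Take $\beta$ from Lemma~\ref{lem:pieces}. Given $s$, take $r$ from Lemma~\ref{lem:group}, let $t$ be large, and suppose that $H\not\preceq G$.

By Lemma~\ref{lem:core}, $G$ has a non-empty $\eps t$-inseparable set $Y$ with $|N(Y)|\le2\eps t$. By Lemma~\ref{lem:small}, $|Y|>(1+4\eps)t$. Moreover $\delta(G[Y])\ge t-1-2\eps t\ge(1-3\eps)t$, and in particular $\dn(G[Y])\ge t/4$.

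Apply Lemma~\ref{lem:group} to $H-F$ to obtain $J$ and $m$. Then $\Delta(J)\le\Delta$, and $J$ is bipartite and so a subgraph of $K_{r,r}$. By Corollary~\ref{cor:free}, every non-null $J$-free subgraph of $G$ has density at most $\eps t/4$. Lemma~\ref{lem:pack} therefore finds in $G[Y]$ at least
\[
\frac{(1+3\eps)t}{\nv(J)}\ge\frac{1+3\eps}{1+\eps}\,m\ge(1+\eps)m
\]
disjoint copies of $J$. Now Lemma~\ref{lem:pieces} gives $H\preceq G$, a contradiction.
\end{proof}

\section{Small case}\label{sec:small}

Both Lemma~\ref{lem:small} and Lemma~\ref{lem:pack} come from the following bipartite form of the switching argument of Catlin \cite{Cat} and of Sauer and Spencer \cite{SS}. It asks for high degree only where the embedding needs repair.

\begin{lem}\label{lem:switch}
Let $H$ and $G$ be graphs on the same vertex set, where $H$ has bipartition $(A,B)$ and $\Delta(H)\le\Delta$. Call a vertex $v$ \emph{rich} if $\nv(G)-\deg_G(v)<|A|/(2\Delta)$, and call $a\in A$ \emph{faulty} if $N_H(a)\not\subseteq N_G(a)$. If all faulty vertices and all their $H$-neighbours are rich, then $G$ contains a copy of $H$.
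\end{lem}

\begin{proof}
We use induction on the number of faulty vertices. If there are none, then $H$ is a subgraph of $G$. Otherwise let $a$ be faulty. We look for $a'\in A$ with
\[
N_H(a)\subseteq N_G(a')\qquad\text{and}\qquad N_H(a')\subseteq N_G(a).
\]
The first condition fails for fewer than $|A|/2$ choices of $a'$, since $N_H(a)$ consists of at most $\Delta$ rich vertices. So does the second, since fewer than $|A|/(2\Delta)$ vertices lie outside $N_G(a)$ and each has at most $\Delta$ neighbours in $H$. Hence $a'$ exists.

Exchange the $H$-neighbourhoods of $a$ and $a'$. The result is a copy of $H$ with the same bipartition, in which neither $a$ nor $a'$ is faulty and all other vertices of $A$ have the same neighbours as before. The induction hypothesis applies to it.
\end{proof}

As in \cite[Lemma 2.8]{NT}, we deal with the vertices of $N(Y)$ by placing disjoint stars on them.

\smallcase*

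\begin{proof}
Let $X=N(Y)$. Take a maximal family of disjoint stars in $G$, each with its centre in $X$ and exactly $\Delta$ leaves, all in $Y$. Let $X_1$ be the set of centres. By maximality, each vertex of $X\setminus X_1$ has fewer than $\Delta$ neighbours in $Y$ that are not leaves. So at most $\Delta|X|$ vertices of $Y$ are leaves or have a neighbour in $X\setminus X_1$. The degree condition gives $|Y|\ge t-|X|>\Delta|X|$. Thus some vertex of $Y$ has all its neighbours in $X_1\cup Y$, and therefore $|X_1\cup Y|\ge t$.

Let $(A,B)$ be a bipartition of $H$ with $|A|\ge t/2$. Since $|A|>\Delta^2|X|$, we can greedily choose a set $A_1\subseteq A$ of $|X_1|$ vertices with pairwise disjoint neighbourhoods: each choice rules out at most $1+\Delta(\Delta-1)\le\Delta^2$ vertices of $A$. Identify $A_1$ with $X_1$, the $H$-neighbours of each $a\in A_1$ with distinct leaves of the star at $a$, and the other vertices of $H$ with distinct unused vertices of $Y$.

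We apply Lemma~\ref{lem:switch} to $H$ and $G'=G[V(H)]$. No vertex of $A_1$ is faulty, so all faulty vertices and their $H$-neighbours lie in $Y$. Every $y\in Y\cap V(H)$ is rich, because
\[
\nv(G')-\deg_{G'}(y)\le|X\cup Y|-(t-1)\le7\eps t<\frac t{4\Delta}\le\frac{|A|}{2\Delta}.
\]
Hence $G'$ contains a copy of $H$.
\end{proof}

\section{Subgraphs with bounded component size}\label{sec:pack}

The vertices missed by a maximum packing induce a sparse graph, so most of them are adjacent to nearly all of the packing. This is also the starting point of \cite[Theorem 2.9]{NT}, where one vertex is exchanged to improve a degree sum. Here we use Lemma~\ref{lem:switch} to insert a whole new piece.

\packing*

\begin{proof}
Take as many disjoint copies of $J$ in $G$ as possible, let $U$ be the set they cover, and suppose that $|U|<(1+3\eps)t$. The graph $G-U$ has more than $\eps t\ge2\nv(J)$ vertices. It is $J$-free, so its average degree is at most $\eps t/2$, and at least half of its vertices have degree at most $\eps t$ in it. Let $W$ be a set of $\nv(J)$ such vertices. Each has at least $(1-4\eps)t$ neighbours in $U$. In particular $|U|\ge(1-4\eps)t\ge 2t/3$.

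Let $H$ be the graph on $U\cup W$ formed by our copies of $J$ and one more copy placed arbitrarily on $W$, without regard to the edges of $G$. Choose a bipartition $(A,B)$ of $H$ with $|A|\ge t/3$, and let $G'=G[U\cup W]$. All faulty vertices and their $H$-neighbours lie in $W$. Every $w\in W$ is rich, because
\[
\nv(G')-\deg_{G'}(w)\le(1+4\eps)t-(1-4\eps)t=8\eps t<\frac t{6\Delta}\le\frac{|A|}{2\Delta}.
\]
By Lemma~\ref{lem:switch}, $G'$ contains a copy of $H$. This is a larger packing, a contradiction.
\end{proof}

\section{Building a minor from pieces}\label{sec:pieces}

We combine two familiar devices: reserving a set of vertices for later connections, as in \cite[Lemma 6.5]{HNW}, and routing all connections through one highly linked subgraph, as in \cite[Section 6]{NT}. The difference is that the reserved set is sampled from the packing itself. A path may then be arbitrarily long, as long as it meets the packing in few vertices.

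\pieces*

\begin{proof}
Put $p=\eps/2$, $\ell=8/\eps$ and $\beta=p^{\ell+1}/4$. We may assume that $F\ne\emptyset$. Below, $o(1)$ denotes a quantity that depends only on $\eps$, $r$ and $t$ and tends to $0$ as $t\to\infty$.

Fix $q=\lceil(1+\eps)m\rceil\le2m$ disjoint copies of $J$ in $G[Y]$, and let $Z$ be the set they cover, so that $q\le|Z|\le4t$. Discard each copy independently with probability $p$, and keep the others. A vertex of $G$ is \emph{free} if it lies in no kept copy. The expected number of kept copies is $(1-p)q\ge(1+\eps/4)m$, and $m\ge t/r$. So by \eqref{eq:mcd} at least $m$ copies are kept with probability $1-o(1)$.

Call $y\in Y$ \emph{good} if every $z\in Z\setminus\{y\}$ is either adjacent to $y$, or joined to $y$ by at least $2\beta t$ internally disjoint paths whose internal vertices are all free. We claim that each $y\in Y$ is good with probability $1-o(1)$.

Indeed, let $z\in Z\setminus\{y\}$ be non-adjacent to $y$, and fix a family of at least $\eps t$ internally disjoint paths between $y$ and $z$. At most $|Z|/\ell\le\eps t/2$ of them have more than $\ell$ internal vertices in $Z$. Each of the others has a free interior with probability at least $p^\ell$. So the number $X$ of paths in the family with a free interior has $\mathbb EX\ge p^\ell\eps t/2=4\beta t$. Keeping or discarding one copy changes $X$ by at most $r$, and \eqref{eq:mcd} gives
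\[
\Pr[X<2\beta t]\le\exp(-2\beta^2t/r^2).
\]
Summing over the at most $4t$ choices of $z$ proves the claim.

Let $R$ be the set of vertices of $Y$ that are free and good. The two ends of a given edge of $G[Y]$ are both free with probability at least $p^2$. Hence, with probability at least $p^2-o(1)\ge p^2/2$, this edge lies in $G[R]$ and at least $m$ copies are kept. Averaging over the edges, we can fix an outcome in which at least $m$ copies are kept and $\ed(G[R])\ge\frac{p^2}2\ed(G[Y])$. Then
\[
\dn(G[R])\ge\frac{p^2t}8\ge20\beta t\ge20|F|,
\]
so by Theorem~\ref{thm:link} the graph $G[R]$ has an $|F|$-linked subgraph $L$. Identify $H-F$ with a subgraph of the union of the kept copies. It remains to realize the edges of $F$ by internally disjoint paths through free vertices.

Let $G^*$ be the subgraph of $G$ induced by the free vertices, together with a new vertex $z_f$ for each $f\in F$ and each end $z$ of $f$, where $z_f$ is adjacent to the free neighbours of $z$. Let $T$ be the set of the $2|F|$ new vertices. If $S\subseteq V(G^*)$ and $|S|<2|F|$, then we can choose $z_f\in T\setminus S$ and $y\in V(L)\setminus S$. Since $y$ is good and $2\beta t\ge2|F|$, there is a path from $z_f$ to $y$ in $G^*-S$. By Menger's theorem, $G^*$ therefore has $2|F|$ disjoint paths from $T$ to $V(L)$, each meeting $L$ only in its last vertex.

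As $L$ is $|F|$-linked, we can join these paths in pairs inside $L$ to obtain disjoint paths, one from $z_f$ to $z'_f$ for each $f=zz'\in F$. Replacing every $z_f$ by $z$ extends $H-F$ to a subdivision of $H$ in $G$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:increment}}\label{app:density}

We contract small stars until many edges meet a small set, and then contract the remaining vertices into that set. This plan is borrowed from the density increment arguments of \cite{NPS,DP}, and it is short here because no explicit bounds are needed.

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
Let $G$ be $K_{r,r}$-free with $n$ vertices and at least $5dn$ edges, and suppose that all its non-null minors have density less than $Kd$. Put $k=3K(2K+1)$. Asymptotic notation refers to $d\to\infty$ with $r$ and $K$ fixed.

By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a $K_{r,r}$-free graph on $x$ vertices has $O(x^{2-1/r})$ edges. So any $O(d)$ vertices of $G$ span $o(d^2)$ edges, and the same is true after contracting disjoint connected sets of $k+1$ vertices each. In any graph obtained in this way,
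\begin{equation}\label{eq:sparse}
\sum_{v\in S}|N(v)\cap T|=o(d^2)\qquad\text{whenever }|S|,|T|\le kd.
\end{equation}

Mark the vertices of degree greater than $kd$. There are at most $2Kn/k$ of them. As long as some unmarked vertex $x$ has a set $S$ of $d$ unmarked neighbours, do the following. Let $Q$ consist of $x$ and $k$ distinct vertices of $S$ chosen uniformly at random. Contracting $Q$ reduces the number of edges by at most
\[
\sum_{\{u,v\}\subseteq Q}\bigl(1+|N(u)\cap N(v)|\bigr).
\]
Unmarked vertices always have degree at most $kd$. So by \eqref{eq:sparse} with $T=N(u)$, each of these $\binom{k+1}2$ terms has expectation $o(d)$. Choose $Q$ so that at most $d$ edges are lost, contract it, and mark the new vertex.

The process stops after at most $n/k$ steps. Let $A$ and $B$ be the final sets of unmarked and marked vertices, so that $|B|\le(2K+1)n/k=n/(3K)$. At most $dn$ edges were lost, fewer than $dn$ lie within $A$, and at most $Kd|B|\le dn$ lie within $B$. Hence more than $2dn\ge d|A|+3Kd|B|$ edges join $A$ to $B$. In the bipartite graph formed by these edges, repeatedly delete vertices of $A$ of degree less than $d$ and vertices of $B$ of degree less than $3Kd$. Not all edges are removed, so we end with non-empty sets $A'\subseteq A$ and $B'\subseteq B$.

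For each $a\in A'$ fix a set $T_a$ of $d$ neighbours in $B'$, and independently contract $a$ into a uniformly random vertex $c(a)\in T_a$. This gives a minor of $G$ on the vertex set $B'$. Let $b\in B'$, and fix a set $S$ of $3Kd$ neighbours of $b$ in $A'$. By \eqref{eq:sparse}, the expected number of pairs in $S$ with the same value of $c$ is at most
\[
\frac1{d^2}\sum_{a\in S}\sum_{v\in S}|N(v)\cap T_a|=o(d).
\]
In the minor, $b$ is adjacent to every vertex of $c(S)\setminus\{b\}$, so its expected degree is at least $3Kd-o(d)\ge2Kd$. As this holds for every $b\in B'$, some outcome has density at least $Kd$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:separators}}\label{app:separators}

\begin{proof}[Proof of Lemma~\ref{lem:separators}]
Let $c$ and $\theta$ be the constants of $\mathcal F$. Start with $H$. While some component has $n>s$ vertices, charge $cn^{\theta-1}$ to each of its vertices, and delete at most $cn^\theta$ of them so as to split it into components of order at most $2n/3$. The number of deleted vertices is at most the total charge. The components in which a given vertex is charged have orders greater than $s$, and these orders decrease by a factor of at least $3/2$ each time. So the vertex receives at most
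\[
cs^{\theta-1}\sum_{i\ge0}(2/3)^{i(1-\theta)}
\]
in total, which is at most $\gamma$ when $s$ is large.
\end{proof}

\end{document}
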